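\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,esint,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Fractal homogenization of frictional fault networks]{Fractal homogenization of frictional fault networks:\\ the transition from slip to plasticity}
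\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasistatic deformation of an elastic body in $\R^d$ with frictional contact on a network of faults of infinitely many non-separated scales. The same friction law holds on all faults, without scale-dependent weights. For every network, the stresses obtained by resolving finitely many scales converge to the unique solution of a fractal limit problem. For Poisson networks with about $r^{-D}$ faults larger than $r$, this limit changes its nature at $D=d$. If $D<d$, all inelastic deformation is slip on individual faults. If $D\ge d$, the limit is deterministic Prandtl--Reuss plasticity with the yield criterion of Mohr, however small the intensity of the network. We also estimate the homogenization error. For $D<d$ and non-intersecting faults, we find its exact exponential order in the number of resolved scales. For Tresca friction, the decay is exponential if $D>d$ and only algebraic if $D=d$. In simple shear and for $d<D\le 3d/2$, the mean stress exceeds the friction threshold by the crack density to the power $-2/d$, up to logarithmic factors.
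\end{abstract}

\maketitle

\section{Introduction}

The classical continuum description of a material that fails in shear is the Prandtl--Reuss system
\begin{equation}\label{eq:PR}
\diver\sigma=0,\qquad Eu=A\sigma+p,\qquad \sigma\in\Y,\qquad \dot p\ \text{ is normal to $\Y$ at $\sigma$},
\end{equation}
for the stress $\sigma$, the displacement $u$ with symmetric gradient $Eu$, and the plastic strain $p$. We refer to \cite{DDM,Suquet,Temam} for its mathematical theory. The yield sets $\Y$ of Coulomb, Tresca and Mohr express the hypothesis that the material behaves as if a frictional plane of every orientation passed through every point. Braides, Defranceschi and Vitali \cite{BDV} proved that static Tresca plasticity is the relaxation of an elastic energy in which slip surfaces may be created freely. In rock, however, slip takes place on a given network of faults. Homogenization of friction on given cracks has been studied in the periodic case \cite{CDO,GO,LS}. There, the effective law is defined by a cell problem and remembers the microstructure, as it does for periodic mixtures of plastic phases \cite{FG}.

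Natural fault networks are not periodic and have no characteristic length. The number of faults larger than $r$ typically follows a power law
\begin{equation}\label{eq:power}
N(r)\approx C r^{-D},
\end{equation}
see \cite{Bonnet}. It is a long-standing question in geology whether the small faults of such a population can be neglected or add up to a distributed, ductile deformation \cite{SC,ZF}. The usual answers rest on an assumed relation between slip and fault size, or on effective medium approximations \cite{Davy}. Fragmented rock often has $D\approx2.5$ in three dimensions, cf.\ \cite{HKP}, while the fault maps analyzed in \cite{ZF} have $D\approx 2$ in two dimensions.

Heida, Kornhuber and Podlesny \cite{HKP} introduced \emph{fractal homogenization} for such geometries. One resolves the network up to a level $K$, identifies the limit $K\to\infty$, and estimates the error. Their motivation is frictional contact. Their analysis, like its numerical continuation \cite{KPY}, concerns a linear scalar model in which jumps on level $k$ are penalized by weights growing exponentially in $k$. These weights make small faults negligible from the outset.

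In this paper, we carry out this program for elasticity with friction, and without weights. The limit exists for every network (Theorem~\ref{thm:limit}). Our main result, Theorem~\ref{thm:main}, identifies it for Poisson networks obeying \eqref{eq:power}, in which faults may intersect and cluster freely. If $D\ge d$, the limit is \eqref{eq:PR}, and Mohr's hypothesis becomes a theorem. The geometry, the intensity and the randomness of the network all disappear, and no hardening remains. If $D<d$, there is no distributed plastic strain at all, although the faults are dense and may have infinite total area. Both statements follow from deterministic criteria (Theorems~\ref{thm:recurrent} and~\ref{thm:sparse}).

We then quantify the effect of omitting all faults smaller than $2^{-K}$. For $D<d$ and non-intersecting faults, the mean square error of the stress has the exact order $2^{-(d-D)K}$ (Theorem~\ref{thm:sub}). For $D\ge d$ and Tresca friction, we prove a rate without assuming any regularity of the plastic solution (Theorem~\ref{thm:general}). In simple shear we obtain bounds from both sides (Theorem~\ref{thm:sharp}). The mean stress exceeds the friction threshold by $2^{-2(D-d)K/d}$ up to powers of $K$, if $d<D\le 3d/2$. In the self-similar case $D=d$, the excess lies between two negative powers of $K$, so that the exponential convergence found in \cite{HKP} fails.

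We use the associated slip rule throughout. This covers Tresca friction, i.e., Coulomb friction with given normal stress, and dilatant Coulomb friction with unilateral contact. For non-dilatant Coulomb friction we obtain only the yield criterion (Remark~\ref{rem:flow}). An exponential upper bound for intersecting faults with $D<d$, and the exact power of $K$ for $D=d$, remain open.

Section~\ref{sec:problems} introduces the networks and the level-$K$ problems. The limit is constructed and identified in Section~\ref{sec:hom}. Section~\ref{sec:error} contains the error estimates.

\section{Multiscale contact problems}\label{sec:problems}

\subsection{Multiscale fault networks}

Let $Q\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. A \emph{fault} $\Gamma_j\subset Q$ is a convex, relatively open subset of a hyperplane $L_j$ with unit normal $\nu_j$. We write $d\Gamma_j$ for its surface measure. A \emph{network} is a countable family of faults, any two of which meet in a set of surface measure zero. Each fault has a level $k\in\N$, and there are finitely many faults on each level. The union of the faults of level at most $K$ is denoted by $\Gamma^{(K)}$. The Cantor network of \cite{HKP} is an example.

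\begin{example}[Poisson network]\label{ex:poisson}
Let $\lambda,D>0$. Let $(x_j,r_j,\nu_j)$ be the points of a Poisson process with intensity
\[
\lambda\, r^{-D-1}\,dx\,dr\,d\nu\qquad\text{on}\quad\{(x,r,\nu)\;|\;0<r<1,\ B(x,2r)\subset Q,\ |\nu|=1\},
\]
where $d\nu$ is the uniform distribution on the sphere. The fault $\Gamma_j$ is the disc with center $x_j$, radius $r_j$ and normal $\nu_j$. It has level $k$ if $2^{-k}\le r_j<2^{1-k}$. This network obeys \eqref{eq:power} for small $r$.
\end{example}

\begin{example}[Non-intersecting network]\label{ex:thinned}
Let $D<d$. Delete from the Poisson network every fault $\Gamma_j$ for which $B(x_j,2r_j)$ meets a larger fault of the Poisson network. The expected number of faults of radius at least $r/2$ that meet a given ball of radius $2r$ is at most
\begin{equation}\label{eq:rare}
C\int_{r/2}^1 r\,s^{d-1}s^{-D-1}\,ds\to0\qquad\text{for } r\to0 .
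\end{equation}
Hence only a vanishing fraction of the small faults is deleted.
\end{example}

We will use two standard formulas for a Poisson process $\Xi$ with intensity measure $m$, see \cite{LP}. They are the Mecke formula and the formula for the generating functional:
\[
\E\sum_{z\in\Xi}f(z,\Xi\setminus\{z\})=\int\E f(z,\Xi)\,dm(z),\qquad
\E\prod_{z\in\Xi}(1-\psi(z))=\exp\Big(-\int\psi\,dm\Big),
\]
for $f\ge0$ and $0\le\psi\le1$.

\subsection{A hierarchy of velocities and admissible stresses}

A friction law is given by a concave, upper semicontinuous function $\Phi:\R\to[-\infty,\infty)$ that is positive near $0$. A fault with normal $\nu$ can carry the tractions in
\[
F(\nu)=\{s\in\R^d\;|\;|s-(s\cdot\nu)\nu|\le\Phi(s\cdot\nu)\}.
\]
These sets are convex and contain a fixed ball $B(0,g_0)$, and the map $\nu\mapsto F(\nu)$ has a closed graph. We denote the support function of $F(\nu)$ by $H_\nu$.

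\emph{Tresca friction} is the case $\Phi\equiv g>0$. Then $H_\nu(b)=g|b|$ if $b\perp\nu$, and $H_\nu(b)=\infty$ otherwise. Coulomb's bound with friction coefficient $\mu_0$ corresponds to $\Phi(s)=\mu_0(p_0-s)$, if stresses are measured relative to a confining pressure $p_0>0$.

Let $L^2$ be the space of square integrable symmetric matrix fields on $Q$, with scalar product $\ip\cdot\cdot$ and norm $\|\cdot\|$. We set $a\odot b=\frac12(a\otimes b+b\otimes a)$ and extend all functions on $Q$ by zero.

Let $\cH(\Gamma_j)$ consist of all $v\in H^1(Q\setminus L_j)^d$ with compact support in $Q$ whose jump $\jump v$ in the direction $\nu_j$ has compact support in $\Gamma_j$. We define
\[
\cH_K=H^1_0(Q)^d+\sum_{\Gamma_j\subset\Gamma^{(K)}}\cH(\Gamma_j),\qquad \cH=\bigcup_{K\in\N}\cH_K .
\]
The distributional symmetric gradient of $v\in\cH$ splits into a bulk part $e(v)\in L^2$ and the slip,
\[
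Ev=e(v)\,dx+p(v),\qquad p(v)=\sum_j\jump v\odot\nu_j\,d\Gamma_j .
\]
The frictional dissipation is
\begin{equation}\label{eq:diss}
\cD(v)=\sum_j\int_{\Gamma_j}H_{\nu_j}(\jump v)\,d\Gamma_j\ \ge\ g_0\,|p(v)|(\R^d).
\end{equation}
The admissible stresses are given by the principle of virtual work:
\begin{equation}\label{eq:SK}
\cS_K=\{\tau\in L^2\;|\;-\ip\tau{e(v)}\le\cD(v)\ \ \forall v\in\cH_K\},\qquad \cS=\bigcap_{K\in\N}\cS_K .
\end{equation}
These sets are closed and convex, contain $0$, and decrease with $K$. A field $\tau$ belongs to $\cS_K$ if and only if $\diver\tau=0$ and the inequality holds on each $\cH(\Gamma_j)$ separately. For smooth divergence-free $\tau$, Green's formula reads
\begin{equation}\label{eq:green}
-\ip\tau{e(v)}=\sum_j\int_{\Gamma_j}\tau\nu_j\cdot\jump v\,d\Gamma_j .
\end{equation}
Thus \eqref{eq:SK} is the weak form of equilibrium together with the bounds $\tau\nu_j\in F(\nu_j)$ on $\Gamma_j$.

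\subsection{Level-$K$ contact problems}

Let the compliance tensor $A(x)$ be measurable, symmetric, bounded and uniformly positive definite, and set $\|\tau\|_A^2=\ip{A\tau}\tau$. The body is loaded by a boundary displacement $w\in H^1(0,T;H^1(Q)^d)$ with $w(0)=0$. The classical form of the level-$K$ problem is
\begin{gather*}
\diver\sigma_K=0\ \text{ in }Q,\qquad e(u_K)=A\sigma_K\ \text{ in }Q\setminus\Gamma^{(K)},\qquad u_K=w\ \text{ on }\partial Q,\\
\sigma_K\nu_j\in F(\nu_j),\qquad \sigma_K\nu_j\cdot\jump{\dot u_K}=H_{\nu_j}(\jump{\dot u_K})\qquad\text{on }\Gamma_j\subset\Gamma^{(K)} .
\end{gather*}
For $v=\dot u_K-\dot w$, these conditions and \eqref{eq:green} give $-\ip{\sigma_K}{e(v)}=\cD(v)\ge-\ip\tau{e(v)}$ for all $\tau\in\cS_K$. This leads to the usual weak formulation in terms of stresses.

\begin{problem}[Level-$K$ contact problem]\label{prob:K}
Find $\sigma_K\in H^1(0,T;L^2)$ with $\sigma_K(0)=0$ and $\sigma_K(t)\in\cS_K$ for all $t$, such that $q_K=e(\dot w)-A\dot\sigma_K$ satisfies
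\begin{equation}\label{eq:VI}
\ip{q_K(t)}{\tau-\sigma_K(t)}\le0\qquad\forall\tau\in\cS_K,\quad\text{for a.e. }t .
\end{equation}
\end{problem}

This is a sweeping process. It has a unique solution, and this remains true if $\cS_K$ is replaced by any closed convex set containing $0$, see \cite{Brezis,Moreau}. Testing with $\tau=\sigma_K(t\pm h)$ and letting $h\to0$ gives
\begin{equation}\label{eq:stab}
\|\dot\sigma_K\|_A^2=\ip{e(\dot w)}{\dot\sigma_K},\qquad\text{hence}\qquad\|\dot\sigma_K\|\le C\|e(\dot w)\|\quad\text{for a.e. }t,
\end{equation}
with $C$ depending only on $A$.

Velocities are recovered in the space $BD$ of integrable vector fields $v$ for which $Ev$ is a finite measure. We use three facts from \cite[Chapter II]{Temam}.
\begin{itemize}
\item Sequences with supports in $\overline Q$ and bounded $|Ev|(\R^d)$ are relatively compact in $L^1$.
\item On a hyperplane with normal $\nu$, the measure $Ev$ has the surface density $\jump v\odot\nu$.
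\item For each ball $B$ there is a rigid motion $\varrho$ such that
\end{itemize}
\begin{equation}\label{eq:sobolev}
\|v-\varrho\|_{L^{d/(d-1)}(B)}\le C(d)\,|Ev|(B).
\end{equation}

\begin{prop}\label{prop:velocity}
For a.e.\ $t$, there are $v_n\in\cH_K$ and $v\in BD$ such that
\begin{equation}\label{eq:velocity}
v_n\to v\ \text{ in }L^1,\qquad -e(v_n)\to q_K(t)\ \text{ in }L^2,\qquad \cD(v_n)\to\ip{q_K(t)}{\sigma_K(t)} .
\end{equation}
\end{prop}

\begin{proof}
The functional $J(q)=\inf\{\cD(v)\;|\;v\in\cH_K,\ -e(v)=q\}$ on $L^2$ is nonnegative, convex and positively homogeneous. Its conjugate is the indicator function of $\cS_K$. By the Fenchel--Moreau theorem, its lower semicontinuous envelope is the support function of $\cS_K$. By \eqref{eq:VI}, the value of this support function at $q_K(t)$ is $\ip{q_K(t)}{\sigma_K(t)}$. This provides a sequence with the last two properties. By \eqref{eq:diss}, a subsequence converges in $L^1$.
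\end{proof}

We call every such $v$ a \emph{velocity} at time $t$. It represents $\dot u_K-\dot w$. The last two conditions in \eqref{eq:velocity} express Hooke's law and the slip rule.

\section{Fractal homogenization}\label{sec:hom}

\subsection{The fractal contact problem}

\begin{problem}[Fractal contact problem]\label{prob:fractal}
Solve Problem~\ref{prob:K} with $\cS$ in place of $\cS_K$.
\end{problem}

We denote the unique solution by $\sigma$ and set $q=e(\dot w)-A\dot\sigma$. Both \eqref{eq:stab} and Proposition~\ref{prop:velocity} hold for $\sigma$, with $\cH$ in place of $\cH_K$. This defines the velocities of the fractal problem. Convergence follows from the standard stability argument for monotone evolutions and requires no assumption on the geometry.

\begin{thm}\label{thm:limit}
For every network, $\sigma_K\to\sigma$ strongly in $H^1(0,T;L^2)$. Along a subsequence and for a.e.\ $t$, any level-$K$ velocities are relatively compact in $L^1$, and their limits are velocities of the fractal problem.
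\end{thm}

\begin{proof}
Since $\sigma(t)\in\cS_K$, inequality \eqref{eq:VI} yields
\begin{equation}\label{eq:basic}
\tfrac12\tfrac{d}{dt}\|\sigma_K-\sigma\|_A^2=\ip{q-q_K}{\sigma_K-\sigma}\le\ip q{\sigma_K-\sigma}.
\end{equation}
The sequence $\sigma_K(t)$ is uniformly bounded, and all its weak cluster points lie in $\cS$. Hence the positive part of the right-hand side tends to zero for a.e.\ $t$. Dominated convergence gives $\sigma_K\to\sigma$ uniformly in $t$. Consequently $\dot\sigma_K\to\dot\sigma$ weakly, and the identity in \eqref{eq:stab} shows that the norms converge as well.

Along a subsequence, we have $q_K(t)\to q(t)$ for a.e.\ $t$. The last assertion now follows from \eqref{eq:diss}, \eqref{eq:velocity} and a diagonal argument.
\end{proof}

\subsection{Recurrent networks and perfect plasticity}

Fix a closed set $\cN$ of unit vectors that contains all $\nu_j$. For the random networks, we take the whole sphere. Mohr's yield set and the plastically admissible stresses are
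\[
\Y=\{Y=Y^T\;|\;Y\nu\in F(\nu)\ \ \forall\nu\in\cN\},\qquad
\cS_\pl=\{\tau\in L^2\;|\;\diver\tau=0,\ \tau\in\Y\text{ a.e.}\}.
\]
For Tresca friction and the whole sphere, $\Y$ consists of all $Y$ with $a\cdot Yn\le g$ for all orthonormal $a,n$. This is Tresca's criterion $\lambda_{\max}(Y)-\lambda_{\min}(Y)\le2g$.

Problem~\ref{prob:K} with $\cS_\pl$ in place of $\cS_K$ is the stress formulation of \eqref{eq:PR}, cf.\ \cite{DDM,Suquet}. We denote its solution by $\sigma_\pl$. Mollifying $\tau\in\cS_\pl$ near the support of $v\in\cH(\Gamma_j)$ and using \eqref{eq:green}, we see that $\cS_\pl\subset\cS$ for every network.

We say that $\Gamma_j$ \emph{bisects} a ball $B\subset Q$ if the center of $B$ lies in $L_j$ and $B\cap L_j\subset\Gamma_j$.

\begin{defn}
A network is \emph{recurrent} if, for every $n\in\cN$ and a.e.\ $x\in Q$, there is a sequence of balls containing $x$ with radii tending to zero, which are bisected by faults with normals tending to $n$.
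\end{defn}

\begin{lem}\label{lem:traction}
If $\Gamma_j$ bisects $B$, then for all $\tau\in\cS$ and all symmetric matrices $Y$,
\[
\dist(Y\nu_j,F(\nu_j))\le C(d)\fint_B|\tau-Y|\,dx .
\]
\end{lem}

\begin{proof}
Let $B=B(y,\rho)$ and $|b|\le1$. Fix a radial function $0\le\eta\in C_c^\infty(B(0,1))$ with integral one over hyperplanes through $0$. Let $v=b\,\eta((\cdot-y)/\rho)$ on the side of $L_j$ into which $\nu_j$ points, and $v=0$ on the other side. By \eqref{eq:green} and \eqref{eq:SK},
\[
\rho^{d-1}\,b\cdot Y\nu_j=-\ip Y{e(v)}\le\rho^{d-1}H_{\nu_j}(b)+C\rho^{-1}\int_B|\tau-Y|\,dx .
\]
It remains to use $\dist(s,F(\nu))=\sup_{|b|\le1}(b\cdot s-H_\nu(b))$.
\end{proof}

\begin{thm}\label{thm:recurrent}
For a recurrent network, $\cS=\cS_\pl$ and therefore $\sigma=\sigma_\pl$.
\end{thm}

\begin{proof}
Let $\tau\in\cS$ and $n\in\cN$. Apply Lemma~\ref{lem:traction} with $Y=\tau(x)$ at Lebesgue points $x$ of $\tau$. As $F$ has a closed graph, we get $\tau(x)n\in F(n)$ for a.e.\ $x$. Letting $n$ run through a countable dense subset of $\cN$ gives $\tau\in\Y$ a.e.
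\end{proof}

\begin{rem}\label{rem:flow}
Let $H_\Y$ be the support function of $\Y$, so that $H_\Y(b\odot\nu_j)\le H_{\nu_j}(b)$. By lower semicontinuity in \eqref{eq:velocity}, the plastic strain rate $\dot p=Ev+q\,dx$ of any velocity satisfies $\int_{\overline Q}H_\Y(\dot p)\le\ip q\sigma$. For recurrent networks, this is the flow rule in \eqref{eq:PR} in its energetic form.

The identity $\cS=\cS_\pl$ does not involve the slip rule. Therefore, weak limits of solutions of the level-$K$ problems with non-dilatant Coulomb friction also satisfy the Mohr--Coulomb criterion a.e.
\end{rem}

\subsection{Sparse networks and generalized jumps}

\begin{defn}\label{def:sparse}
A network is \emph{sparse} if there are $\gamma\in(0,1)$ and $N_0\in\N$ such that the following holds for all $k$, with $\rho_k=2^{1-k}$ and $R_k=2^{\gamma k}\rho_k$. Each fault $\Gamma_j$ of level $k$ lies in a ball $B(x_j,\rho_k)$, and no point belongs to more than $N_0$ of the enlarged balls $B_j^*=B(x_j,3R_k)$ of level $k$.
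\end{defn}

Sparseness does not restrict the angles between faults, or the position of small faults relative to large ones. The next result is the counterpart of the characterization of the fractal space by generalized jumps in \cite{HKP}. Only the unweighted $L^1$-norm of the jumps is available now, and in general this does not prevent jumps from turning into diffuse strain.

\begin{thm}\label{thm:sparse}
Let the network be sparse. Let $v_n\in\cH$ satisfy $v_n\to v$ in $L^1$, $e(v_n)\to e$ weakly in $L^2$, and $\sup_n|p(v_n)|(\R^d)<\infty$. Then
\begin{equation}\label{eq:structure}
Ev=e\,dx+\sum_j\jump v\odot\nu_j\,d\Gamma_j\quad\text{in }\R^d,\qquad\sum_j\int_{\Gamma_j}|\jump v|\,d\Gamma_j<\infty .
\end{equation}
\end{thm}

\begin{proof}
The idea is to enclose each small fault in a long thin tube. The total strain of such a tube along its axis is small. Hence the slip on small faults cancels on average.

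Fix a unit vector $\xi$ and $\varphi\in C_c^1(\R^d)$, and write $m_{\xi\xi}=\xi\cdot m\xi$ for matrix-valued $m$. We claim that for all $z\in\cH$ and $K\in\N$,
\begin{equation}\label{eq:tube}
\Big|\int\varphi\,dp(z)_{\xi\xi}\Big|\le\int_{\Gamma^{(K)}}|\varphi|\,d|p(z)|+CK2^{-\gamma K/2}\big(\|e(z)\|+|p(z)|(\R^d)\big),
\end{equation}
with $C$ independent of $z$ and $K$.

Number the finitely many faults of level greater than $K$ on which $z$ jumps by increasing level. Let $\psi\in C_c^\infty(-2,2)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For $\Gamma_j$ of level $k$ and $y=x-x_j$, set
\[
\psi_j(x)=\psi\Big(\frac{\xi\cdot y}{R_k}\Big)\,\psi\Big(\frac{|y-(\xi\cdot y)\xi|}{\rho_k}\Big),\qquad
\chi_j=\psi_j\prod_{i<j}(1-\psi_i).
\]
Then $\chi=\sum_j\chi_j=1-\prod_j(1-\psi_j)$ has values in $[0,1]$ and equals one on all these faults. The support $T_j$ of $\psi_j$ lies in $B_j^*$, and $|T_j|\le CR_k\rho_k^{d-1}$.

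At most $N_0k$ tubes of level at most $k$ contain a given point. Hence $|\partial_\xi(\varphi\chi_j)|\le Ck/R_k$. With the rigid motion $\varrho$ from \eqref{eq:sobolev} on $B_j^*$, H\"older's inequality yields
\begin{align*}
\Big|\int\varphi\chi_j\,d(Ez)_{\xi\xi}\Big|&=\Big|\int\partial_\xi(\varphi\chi_j)\,\xi\cdot(z-\varrho)\,dx\Big|\\
&\le\frac{Ck}{R_k}|T_j|^{1/d}\,|Ez|(B_j^*)\le Ck2^{-\gamma k/2}|Ez|(B_j^*).
\end{align*}
We sum over $j$ and use the bounded overlap on each level to get
\[
\Big|\int\varphi\chi\,d(Ez)_{\xi\xi}\Big|\le CK2^{-\gamma K/2}|Ez|(\R^d).
\]
In the same way, $|T_j|\le C2^{-\gamma k}|B_j^*|$ implies $\sum_j|T_j|\le C2^{-\gamma K}$. Therefore $\int|\varphi\chi\,e(z)|\,dx\le C2^{-\gamma K/2}\|e(z)\|$. Now \eqref{eq:tube} follows from the decomposition
\[
p(z)=(1-\chi)\,p(z)+\chi\,Ez-\chi\,e(z)\,dx,
\]
because $(1-\chi)\,p(z)$ is concentrated on $\Gamma^{(K)}$.

The measures $p(v_n)$ converge weakly to $p=Ev-e\,dx$. Along a subsequence, the restriction of $|p(v_n)|$ to $\Gamma_j$ converges weakly to a measure $m_j$ on $\overline{\Gamma_j}$, for every $j$. The sum $m=\sum_jm_j$ is finite. We insert $z=v_n$ into \eqref{eq:tube} and let first $n\to\infty$ and then $K\to\infty$. This gives $|\int\varphi\,dp_{\xi\xi}|\le\int|\varphi|\,dm$ for all $\varphi$ and $\xi$. Thus the finite measure $p$ is concentrated on $\bigcup_j\overline{\Gamma_j}$. On each $L_j$, it has the surface density $\jump v\odot\nu_j$. This proves \eqref{eq:structure}.
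\end{proof}

\subsection{The transition at $D=d$}

\begin{example}[Shear test]\label{ex:shear}
Consider Tresca friction, a homogeneous isotropic body with shear modulus $\mu$, and $w(t,x)=t\,x_d\,e_1$. Let $\cN$ be the whole sphere, and set
\[
P=e_1\odot e_d,\qquad S=2gP,\qquad t_0=g/\mu .
\]
We assume $T>t_0$. For $t\le t_0$, all faults stick, and $\sigma_K=\sigma=\sigma_\pl=2\mu tP$. For $t\ge t_0$, we have $\sigma_\pl=S$.
\end{example}

For orthonormal $a,\nu$, we have $|a\odot\nu|^2=|P|^2=\frac12$. Therefore
\begin{equation}\label{eq:angle}
a\cdot S\nu=g-g|X|^2,\qquad\text{where }X=a\odot\nu-P .
\end{equation}
Let $v\in\cH$ with $\cD(v)<\infty$. Using \eqref{eq:angle} with $a=\jump v/|\jump v|$ and $\nu=\nu_j$ in \eqref{eq:green}, we obtain
\begin{equation}\label{eq:gap}
\cD(v)+\ip S{e(v)}=g\sum_j\int_{\Gamma_j}|X|^2\,|\jump v|\,d\Gamma_j .
\end{equation}
We can now prove the main result.

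\begin{thm}\label{thm:main}
For the Poisson network with any intensity $\lambda>0$, the following holds almost surely, simultaneously for all $\Phi$, $A$ and $w$.
\begin{enumerate}
\item If $D\ge d$, then $\cS=\cS_\pl$. The level-$K$ stresses converge strongly in $H^1(0,T;L^2)$ to the Prandtl--Reuss stress $\sigma_\pl$.
\item If $D<d$, then every velocity of the fractal problem satisfies \eqref{eq:structure} with $e=A\dot\sigma-e(\dot w)$. Thus Hooke's law holds a.e., and all inelastic strain is slip on the faults. In the shear test, $\sigma(t)\notin\cS_\pl$ for some $t$. The same is true for the non-intersecting network.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $x\in Q$, a unit vector $n$ and $\theta>0$. Consider the faults with $x\in B(x_j,r_j)$, $r_j<\theta$ and $|\nu_j-n|<\theta$. Their number is Poisson distributed with infinite mean, because $\int_0r^{d-D-1}\,dr=\infty$. Hence it is almost surely infinite. Let $n$ and $\theta$ range over countable dense sets. By Fubini's theorem, the network is almost surely recurrent. Now Theorems~\ref{thm:limit} and~\ref{thm:recurrent} apply.

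(2) Choose $\gamma>0$ with $\kappa=d(1-\gamma)-D>0$. All balls $B_j^*$ lie in a fixed bounded set, which we cover by $C2^{dk}$ cubes of side $2^{-k}$. The number of balls $B_j^*$ of level $k$ that meet a given cube is Poisson distributed with mean at most $C2^{-\kappa k}$. The probability that some cube meets at least $i$ of them is therefore at most $C2^{dk}(C2^{-\kappa k})^i$. This is summable in $k$ if $i\kappa>d$. By the Borel--Cantelli lemma, the network is almost surely sparse, and so is every subnetwork. Theorem~\ref{thm:sparse} gives the first assertion.

Suppose that $\sigma(t)\in\cS_\pl$ for all $t$ in the shear test. Then $\sigma=\sigma_\pl$ by uniqueness, so that $\sigma=S$ and $q=P$ for $t>t_0$. Choose $v_n\to v$ as in \eqref{eq:velocity} at such a time. Then $\cD(v_n)+\ip S{e(v_n)}\to0$. By \eqref{eq:gap} and the Cauchy--Schwarz inequality, the weak limit of $p(v_n)$ is $P$ times a scalar measure. The same then holds for $Ev$. As the diagonal of $P$ vanishes, the $i$-th component of $v$ is independent of $x_i$, for each $i$. Since $v$ has compact support, $v=0$. This contradicts \eqref{eq:structure} with $e=-P$.
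\end{proof}

\section{Error estimates}\label{sec:error}

In this section, the network is random. The constants $c,C>0$ are deterministic and independent of $K$. The stresses depend measurably on the network, because they are limits of iterated projections onto sets defined by countably many measurable constraints.

\subsection{Exponential convergence for $D<d$}

\begin{thm}\label{thm:sub}
Let $D<d$. For the non-intersecting network and any $\Phi$, $A$ and $w$,
\begin{equation}\label{eq:subupper}
\E\max_{t\le T}\|\sigma-\sigma_K\|^2\le C\,2^{-(d-D)K}\int_0^T\|e(\dot w)\|^2\,dt .
\end{equation}
For this network, and also for the Poisson network, we have at every time
\begin{equation}\label{eq:sublower}
\liminf_{K\to\infty}2^{(d-D)K}\,\E\|\sigma-\sigma_K\|^2\ge c\,\E\int_Q\int\dist(\sigma\nu,F(\nu))^2\,d\nu\,dx .
\end{equation}
\end{thm}

The right-hand side of \eqref{eq:sublower} vanishes only if $\sigma(t)\in\cS_\pl$ almost surely. In particular, by Theorem~\ref{thm:main}, the order in \eqref{eq:subupper} is exact in the shear test.

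\begin{proof}
We unload the unresolved faults one at a time. Their independence of the larger faults takes the place of regularity of $\sigma_K$.

\emph{Step 1: One fault.} We use the dual form of the usual extension argument for perforated domains. Let $B_j=B(x_j,r_j)$, $2B_j=B(x_j,2r_j)$ and $U=2B_j\setminus\overline{B_j}$. Let $\tau\in L^2$ be divergence-free. For $v\in H^1(2B_j)^d$, the integral $\int_{B_j}\tau:e(v)$ depends only on $v|_U$, and it vanishes for rigid motions. By extension and Korn's inequality on $U$, it is bounded by $C\|\tau\|_{L^2(B_j)}\|e(v)\|_{L^2(U)}$. Hence it equals $\int_U\tau':e(v)$, where $\tau'$ depends linearly on $\tau$ and $\|\tau'\|_{L^2(U)}\le C\|\tau\|_{L^2(B_j)}$.

Set $R_j\tau=\tau-\tau1_{B_j}+\tau'1_U$. Then $\ip{R_j\tau}{e(v)}=\ip\tau{e(v)}$ for all $v\in\cH$ that do not jump in $2B_j$. In particular, $R_j\tau$ is divergence-free. As it vanishes in $B_j$, we also have $\ip{R_j\tau}{e(v)}=0$ for $v\in\cH(\Gamma_j)$.

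\emph{Step 2: Many faults.} Let $\eps=2^{-K}$ and $\phi=\eps^{d-D}$. We condition on the Poisson points with $r_j\ge\eps$, which determine $\sigma_K$. For $0<s\le\eps$, let $R^s$ be the composition of the $R_j$ over all retained faults with $s<r_j<\eps$, applied in order of decreasing radius. As $2B_j$ meets no larger fault, $R^{s}$ maps $\cS_K$ into $\cS_L$ for $s=2^{-L}$, almost surely.

The operator $R^s$ depends only on the points with radius greater than $s$. For fixed divergence-free $\tau$, the Mecke formula thus gives
\begin{equation}\label{eq:mecke}
\E\sum_{s<r_j<\eps}\|R^{r_j}\tau\|^2_{L^2(2B_j)}\le C\int_s^\eps\E\|R^r\tau\|^2\,r^{d-D-1}\,dr .
\end{equation}
These expectations are finite, because the number of factors in $R^s$ has exponential moments. By Step~1, $\|R^s\tau\|^2-\|\tau\|^2$ is at most $C$ times the sum on the left. Gronwall's lemma yields $\E\|R^s\tau\|^2\le(1+C\phi)\|\tau\|^2$. Consequently, \eqref{eq:mecke} is bounded by $C\phi\|\tau\|^2$.

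For fixed $f\in L^2$, we likewise have $\E\sum_{s<r_j<\eps}\|f\|^2_{L^2(2B_j)}\le C\phi\|f\|^2$. Since $R^s\tau-\tau$ is the sum of the terms $(R_j-1)R^{r_j}\tau$ over the retained faults, the Cauchy--Schwarz inequality leads to
\begin{equation}\label{eq:R}
\E|\ip f{R^s\tau-\tau}|\le C\phi\|f\|\,\|\tau\|,\qquad\E\|R^s\tau-\tau\|^2\le C\phi\|\tau\|^2 .
\end{equation}
For the second bound, we used $\|R^s\tau-\tau\|^2=\|R^s\tau\|^2-\|\tau\|^2-2\ip\tau{R^s\tau-\tau}$.

\emph{Step 3: Upper bound.} Let $L>K$, $s=2^{-L}$, $y=\sigma_L-\sigma_K$ and $z=(R^s-1)\sigma_K$. Inequality \eqref{eq:VI} on the levels $K$ and $L$ gives $\ip{q_K}y\le0$ and $\ip{q_L}{z-y}\le0$. As $q_K-q_L=A\dot y$, we infer
\[
\ip{A\dot y}y\le\ip{A\dot y}z-\ip{q_K}z .
\]
Integration by parts in time and Young's inequality yield
\[
\max_t\|y\|^2\le C\int_0^T\big(\|\dot z\|^2+|\ip{q_K}z|\big)\,dt .
\]
Now \eqref{eq:subupper} follows from \eqref{eq:R} and \eqref{eq:stab} by letting $L\to\infty$.

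\emph{Step 4: Lower bound.} We drop the conditioning. Let $G(x)$ be the event that $B(x,2\eps)$ lies in $Q$ and meets no Poisson fault of radius at least $\eps/2$. By \eqref{eq:rare}, its probability tends to one. Consider the faults with $\eps/2\le r_j<\eps$ for which $G(x_j)$ holds after removal of $\Gamma_j$. They belong to both networks, and their balls $B_j$ are disjoint. Let $Y(x)$ be the mean of $\sigma_K$ over $B(x,\eps)$. By Lemma~\ref{lem:traction},
\[
\dist(Y(x_j)\nu_j,F(\nu_j))^2\le C\eps^{-d}\|\sigma-\sigma_K\|^2_{L^2(B_j)}+C\fint_{B(x_j,\eps)}|\sigma_K-Y(x_j)|^2 .
\]
We sum over these faults, apply the Mecke formula and multiply by $\eps^D$:
\begin{multline*}
\E\int_Q\int1_{G(x)}\dist(Y(x)\nu,F(\nu))^2\,d\nu\,dx\\
\le C\eps^{D-d}\,\E\|\sigma-\sigma_K\|^2+C\,\E\int_Q\Big(\fint_{B(x,\eps)}|\sigma_K-Y(x)|^2\Big)dx .
\end{multline*}
By Theorem~\ref{thm:limit} and \eqref{eq:stab}, $\E\|\sigma_K-\sigma\|^2\to0$. Hence the last term tends to zero and $\E\|Y-\sigma\|^2\to0$. This proves \eqref{eq:sublower}.
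\end{proof}

\subsection{Convergence to plasticity for $D\ge d$}

From now on, we consider the Poisson network with $D\ge d$ and Tresca friction. Thus $\sigma=\sigma_\pl$. We set
\[
(\Lambda_K,\bar r_K)=\begin{cases}(K,\ 2^{-K/2})&\text{if }D=d,\\ (2^{(D-d)K},\ 2^{1-K})&\text{if }D>d,\end{cases}
\qquad\quad\omega_K^2=\Lambda_K^{-2/d}(\log\Lambda_K)^5 .
\]
The integral of $r^{d-D-1}$ over $(2^{-K},1)$ is comparable to $\Lambda_K$, and so is its integral over $(2^{-K},\bar r_K)$. Hence $\Lambda_K$ measures the \emph{crack density} $|Q|^{-1}\sum r_j^d$ of $\Gamma^{(K)}$. We always assume that $K$ is sufficiently large.

The upper bounds rest on the following lemma. It imitates a distributed shear by slip on the faults that happen to be available.

\begin{lem}\label{lem:slip}
Let $a,n$ be orthonormal. Let $\varphi$ be Lipschitz with $0\le\varphi\le1$ and $|\nabla\varphi|\le1/\bar r_K$, and let it vanish within distance $3\bar r_K$ of $\partial Q$. Then there is a random $v\in\cH_K$ with
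\begin{gather}
\cD(v)\le g(1+C\omega_K^2)\int_Q\varphi\,dx,\qquad\cD(v)+2g\ip{a\odot n}{e(v)}\le C\omega_K^2,\label{eq:slip1}\\
\E\|\varphi\,a\odot n+e(v)\|^2\le C\omega_K^2 .\label{eq:slip2}
\end{gather}
The constant $C$ does not depend on $a$, $n$ or $\varphi$.
\end{lem}

\begin{proof}
Each fault that is almost orthogonal to $n$ will take over the shear of a thin slab around it. Large faults are served first. In this way, the slip on each fault varies only on the scale of that fault.

Choose coordinates $x=(x',x_d)$ with $a=e_1$ and $n=e_d$. Let $\theta\le\frac12$ be a parameter to be fixed below. Consider the faults with $2^{-K}\le r_j\le\bar r_K$ and $|\nu_j-e_d|\le\theta$, numbered by decreasing radius, and the slabs
\[
Z_j=\{x\;|\;|x'-x_j'|<r_j/2,\ |x_d-x_{j,d}|<\theta r_j\}\Subset B(x_j,r_j).
\]
The slope of $L_j$ is less than $2\theta$. Hence the part of $L_j$ above $\{|x'-x_j'|<r_j/2\}$ lies in $Z_j$. Fix a nonzero function $\psi\in C_c^\infty(\{|y'|<\frac12,\ |y_d|<1\})$ with $0\le\psi\le1$, and set
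\[
\psi_j(x)=\psi\Big(\frac{x'-x_j'}{r_j},\frac{x_d-x_{j,d}}{\theta r_j}\Big),\qquad\chi_j=\varphi\,\psi_j\prod_{i<j}(1-\psi_i),\qquad N=\sum_j1_{Z_j}.
\]
The number $N(x)$ is Poisson distributed with mean at most $C\theta^d\Lambda_K$. On the support of $\varphi$, we have $\E\sum_j\psi_j(x)\ge c_1\theta^d\Lambda_K$. We fix $\theta$ by $c_1\theta^d\Lambda_K=\log\Lambda_K$. Then
\begin{equation}\label{eq:cover}
\E N(x)^4\le C(\log\Lambda_K)^4,\qquad\E\Big[\varphi(x)\prod_j(1-\psi_j(x))\Big]\le\Lambda_K^{-1}.
\end{equation}

Define
\[
f_j(x)=\int_{x_d}^\infty\chi_j(x',s)\,ds\quad\text{above }L_j,\qquad f_j(x)=-\int_{-\infty}^{x_d}\chi_j(x',s)\,ds\quad\text{below }L_j .
\]
Then $f_j$ vanishes outside $Z_j$, $\partial_df_j=-\chi_j$ off $L_j$, and $\jump{f_j}=\int_\R\chi_j(x',s)\,ds\ge0$. The vector $a_j=\nu_{j,d}\,e_1-\nu_{j,1}\,e_d$ is tangential to $\Gamma_j$ and satisfies $|a_j|\le1$ and $|a_j-e_1|\le\theta$. For $v=\sum_ja_jf_j\in\cH_K$, we get
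\[
\cD(v)=g\sum_j\frac{|a_j|}{\nu_{j,d}}\int\chi_j\,dx\le g(1+\theta^2)\int\varphi\,dx ,
\]
because $\nu_{j,d}\ge1-\theta^2/2$ and $\sum_j\chi_j\le\varphi$. Moreover, \eqref{eq:gap} holds with $|X|\le C\theta$. As $\theta\le C\omega_K$, this proves \eqref{eq:slip1}.

Let $\nabla'$ denote the gradient with respect to $x'$. From $\varphi-\sum_j\chi_j=\varphi\prod_j(1-\psi_j)$, we obtain
\[
|\varphi\,e_1\odot e_d+e(v)|\le\varphi\prod_j(1-\psi_j)+\theta+\sum_j|\nabla'f_j| .
\]
Since $r_i\ge r_j$ for $i<j$, we have $|\nabla'\chi_j|\le CN/r_j$ on $Z_j$. The height of $Z_j$ is $2\theta r_j$. Hence $|\nabla'f_j|\le C\theta\,1_{Z_j}\,\mathcal MN$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator in the variable $x_d$. As $\mathcal M$ is bounded in $L^4$,
\[
\int\Big(\sum_j|\nabla'f_j|\Big)^2dx\le C\theta^2\int N^2(\mathcal MN)^2\,dx\le C\theta^2\int_QN^4\,dx .
\]
By \eqref{eq:cover}, the left-hand side of \eqref{eq:slip2} is at most $C\Lambda_K^{-1}+C\theta^2(\log\Lambda_K)^4\le C\omega_K^2$.
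\end{proof}

In the next lemma and theorem, we assume that $Q$ is convex, $A$ is constant, and $w\in C^1([0,T];C^2(\overline Q)^d)$. We need a small amount of global regularity of $\sigma$. We obtain it by the difference quotient method, which is familiar from interior estimates \cite{BF}. Let $\Delta_hf=f(\cdot+h)-f$.

\begin{lem}\label{lem:reg}
For all $t$ and $|h|<1$, we have $\|\Delta_h\sigma(t)\|_{L^2(\R^d)}\le C|h|^{1/12}$.
\end{lem}

\begin{proof}
The deviator of $\sigma$ is bounded and $\diver\sigma=0$. Hence $\nabla\operatorname{tr}\sigma$ is bounded in $W^{-1,2d}(Q)$. Ne\v cas' inequality $\|f-\fint_Qf\|_{L^{2d}}\le C\|\nabla f\|_{W^{-1,2d}}$, see \cite{Necas}, gives $\|\sigma(t)\|_{L^{2d}}\le C$.

Let $\ell=|h|^{1/3}$. Let $0\le\zeta\le1$ vanish within distance $\ell$ of $\partial Q$ and equal one beyond distance $2\ell$, with $|\nabla\zeta|\le1/\ell$. Set $W=\zeta\Delta_h\sigma$. Then $\diver W=(\Delta_h\sigma)\nabla\zeta$ has norm at most $C/\ell$ in $L^{2d}(\R^d)$. Solve $\diver e(U)=\diver W$ in $\R^d$ by convolution with the fundamental solution. The Calder\'on--Zygmund and Morrey inequalities give
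\[
\|\Delta_{-h}e(U)\|_{L^\infty}\le C|h|^{1/2}/\ell=C|h|^{1/6}.
\]
At each point $x$, the field $\sigma-\frac12\Delta_{-h}W$ is a convex combination of $\sigma(x)$ and $\sigma(x\pm h)$. Therefore
\[
\big(1+C|h|^{1/6}\big)^{-1}\big(\sigma-\tfrac12\Delta_{-h}W+\tfrac12\Delta_{-h}e(U)\big)\in\cS_\pl .
\]
We use this field as a test function in the variational inequality for $\sigma$. Since $\|q\|\le C$, we obtain $-\int\zeta\,\Delta_hq:\Delta_h\sigma\,dx\le C|h|^{1/6}$. Inserting $q=e(\dot w)-A\dot\sigma$ and integrating in time gives $\int\zeta|\Delta_h\sigma|^2\,dx\le C|h|^{1/6}$. Finally, the $L^4$-bound on $\sigma$ implies $\int(1-\zeta)|\Delta_h\sigma|^2\,dx\le C\ell^{1/2}=C|h|^{1/6}$.
\end{proof}

\begin{thm}\label{thm:general}
There is $\alpha>0$, depending only on $d$, such that
\[
\E\max_{t\le T}\|\sigma_K-\sigma_\pl\|^2\le C(\omega_K+\bar r_K)^\alpha .
\]
In particular, the error decays exponentially in $K$ if $D>d$, and at least algebraically if $D=d$.
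\end{thm}

\begin{proof}
We show that a local average of $\sigma_K$ almost satisfies Tresca's criterion. We may assume $B(0,2\rho_0)\subset Q$. Let $\eta\ge0$ be a mollifier supported in $B(0,\rho_0)$. For $C\bar r_K\le\ell\le\frac12$ and $x\in Q$, set
\[
\varphi_x(y)=\ell^{-d}\eta\Big(\frac{(1-\ell)x-y}\ell\Big),\qquad M\tau(x)=\int\varphi_x\,\tau\,dy .
\]
By convexity, $\varphi_x$ is supported in $Q$ at distance at least $\ell\rho_0$ from $\partial Q$. Hence $M$ preserves divergence-free fields.

Apply Lemma~\ref{lem:slip} to $c\,\ell^d\varphi_x$, and divide the resulting $v$ by $c\,\ell^d$. With $z=\varphi_x\,a\odot n+e(v)$, we obtain from \eqref{eq:SK}, simultaneously for all $t$,
\[
a\cdot M\sigma_K(x)n=\ip{\sigma_K}z-\ip{\sigma_K}{e(v)}\le g+C\omega_K^2+C\|z\|,\qquad\E\|z\|\le C\ell^{-d}\omega_K .
\]
The left-hand side is Lipschitz in $(x,a,n)$ with constant $C\ell^{-d-1}$. We use this bound on a net of mesh size $\ell^{d+2}$, which has at most $C\ell^{-3d(d+2)}$ points. With $\kappa=3d(d+2)+d$, it follows that
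\[
\delta=\sup_{t,x,a,n}\big(a\cdot M\sigma_K(x)n-g\big)_+\qquad\text{satisfies}\qquad\E\delta\le C\ell+C\ell^{-\kappa}\omega_K .
\]

Since $(1+\delta/g)^{-1}M\sigma_K\in\cS_\pl$, we have $\ip q{M\sigma_K-\sigma}\le C\delta$. By \eqref{eq:basic},
\[
\tfrac12\|\sigma_K(t)-\sigma(t)\|_A^2\le C\delta+\int_0^t\ip{(1-M^*)q}{\sigma_K}\,dt' .
\]
The time primitive of $q$ is $f=e(w)-A\sigma$. After an integration by parts, \eqref{eq:stab} bounds the last integral by $C\max_t\|(1-M^*)f\|$. For fixed $y\in Q$, the kernel $x\mapsto\varphi_x(y)$ on $\R^d$ is bounded by $C\ell^{-d}$, is supported in $B(y,C\ell)$, and has mass $(1-\ell)^{-d}$. Hence Lemma~\ref{lem:reg} gives
\[
\|(1-M^*)f\|\le C\ell\|f\|+C\sup_{|h|\le C\ell}\|\Delta_hf\|_{L^2(\R^d)}\le C\ell^{1/12}.
\]
The choice $\ell=(\omega_K+\bar r_K)^{1/(\kappa+1)}$ completes the proof.
\end{proof}

\subsection{Two-sided estimates in the shear test}

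We return to Example~\ref{ex:shear} in an arbitrary Lipschitz domain. The quantity measured in such an experiment is the mean shear stress. Its excess over the friction threshold is
\[
s_K(t)=\fint_Q(\sigma_K)_{1d}(t)\,dx-g=|Q|^{-1}\ip P{\sigma_K(t)-S}.
\]
By \eqref{eq:stab}, $s_K$ is nondecreasing. In particular, $s_K(t)\ge s_K(t_0)=0$ for $t\ge t_0$.

\begin{thm}\label{thm:sharp}
Let $t\in(t_0,T]$. For all sufficiently large $K$,
\begin{equation}\label{eq:sharp}
c\,K^{-6}\Lambda_K^{-2/d}\le\E\,s_K(t)\le C\big(\Lambda_K^{-2/d}(\log\Lambda_K)^5+\bar r_K\big).
\end{equation}
The upper bound also holds for $\E\max_t\|\sigma_K-\sigma_\pl\|^2$. Consequently,
\[
\lim_{K\to\infty}\frac1K\log_2\E\,s_K(t)=-\frac{2(D-d)}d\qquad\text{for }d\le D\le\frac{3d}2 .
\]
For $D=d$, the convergence is not exponential.
\end{thm}

\begin{proof}
Let $y=\sigma_K-S$, so that $y(t_0)=0$.

\emph{Step 1: Upper bound.} Apply Lemma~\ref{lem:slip} with $a=e_1$, $n=e_d$ and a function $\varphi$ that equals one beyond distance $4\bar r_K$ from $\partial Q$. Then $z=P+e(v)$ satisfies $\E\|z\|^2\le C(\omega_K^2+\bar r_K)$. For times after $t_0$, we get from \eqref{eq:basic}, \eqref{eq:SK} and \eqref{eq:slip1}
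\[
\tfrac12\tfrac d{dt}\|y\|_A^2\le\ip Py=\ip zy-\ip{\sigma_K}{e(v)}+\ip S{e(v)}\le\|z\|\,\|y\|+C\omega_K^2 .
\]
Hence both $\|y\|^2$ and $\ip Py$ are bounded by $C(\|z\|^2+\omega_K^2)$ on $[t_0,T]$.

\emph{Step 2: Critical faults.} For the lower bound, we construct an admissible stress above the threshold. We raise the shear stress everywhere, and then lower it again on the few faults that would slip. Set
\[
\theta=K^{-3}\Lambda_K^{-1/d},\qquad\vartheta=K^2\theta,\qquad\beta=g\theta^2 .
\]
Let $\Pi_j$ be the orthogonal projection onto $\nu_j^\perp$. We call a fault of $\Gamma^{(K)}$ \emph{critical} if $|\Pi_je_d|\le2\theta$ or $|\Pi_je_1|\le2\theta$. For a unit vector $a\perp\nu_j$ and $X=a\odot\nu_j-P$, we have
\[
|X|\ge|\Pi_jX\Pi_j|=|\Pi_je_1\odot\Pi_je_d|\ge|\Pi_je_1|\,|\Pi_je_d|/\sqrt2 .
\]
As $|\Pi_je_1|^2+|\Pi_je_d|^2\ge1$, it follows that $|X|\ge\theta$ on all non-critical faults.

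Choose an odd function $G\in C_c^\infty(-CK,CK)$ with
\[
G'=1\ \text{ on }[-1,1],\qquad-1/K\le G'\le1,\qquad|G|+|G''|\le C .
\]
Let $\psi$ be the one-dimensional cutoff function from the proof of Theorem~\ref{thm:sparse}. For a critical fault with $|\Pi_je_d|\le2\theta$, write $\hat x=x-x_j$ and define the Airy function
\[
\Psi_j(x)=\beta\vartheta r_j^2\,G\Big(\frac{\hat x_1}{r_j}\Big)G\Big(\frac{\hat x_d}{\vartheta r_j}\Big)\prod_{1<i<d}\psi\Big(\frac{\hat x_i}{r_j}\Big).
\]
For the other critical faults, exchange the indices $1$ and $d$. The field
\[
\tau^j=\partial_d^2\Psi_j\,e_1\otimes e_1+\partial_1^2\Psi_j\,e_d\otimes e_d-2\,\partial_1\partial_d\Psi_j\,P
\]
is smooth and divergence-free. It satisfies
\begin{equation}\label{eq:profile}
|\tau^j|\le C\beta/\vartheta,\qquad-\beta\le\tau^j_{1d}\le\beta/K,\qquad\tau^j_{1d}=-\beta\ \text{ on }\Gamma_j .
\end{equation}
For the last property, note that $|\hat x_d|\le2\theta r_j\le\vartheta r_j$ on $\Gamma_j$ if $|\Pi_je_d|\le2\theta$. The support of $\tau^j$ lies in a box of volume $CK^2\vartheta r_j^d$ whose sides are at least $\vartheta2^{-K}$.

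\emph{Step 3: Overlap of the boxes.} Let $N(x)$ be the number of boxes containing $x$. Cover $Q$ by at most $e^{CK}$ cubes of side $\vartheta2^{-K}$. The number of boxes meeting a given cube is Poisson distributed with mean at most
\[
CK^2\vartheta\,\theta^{d-1}\Lambda_K=CK^{4-3d}\le CK^{-2}.
\]
It exceeds $K/4$ with probability at most $1/\lceil K/4\rceil!$, which decays faster than any exponential in $K$. Moreover, $\E\int_QN\,dx\le CK^{-2}$. With probability tending to one, we therefore have
\begin{equation}\label{eq:event}
\sup_QN\le K/4,\qquad\int_QN\,dx\le|Q|/8 .
\end{equation}

\emph{Step 4: An admissible stress.} On the event \eqref{eq:event}, the field $\tau=\frac\beta2P+\sum_j\tau^j$ satisfies, by \eqref{eq:profile},
\[
|\tau|\le C\theta/K\le g\theta/2,\qquad\tau_{1d}\le\beta/2,\qquad\ip P\tau\ge\beta|Q|/8 ,
\]
and $\tau_{1d}\le-\beta/2$ on all critical faults. By \eqref{eq:angle}, for unit vectors $a\perp\nu_j$,
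\[
a\cdot(S+\tau)\nu_j-g=-g|X|^2+\tau:X+\tau_{1d}\le-g|X|^2+\tfrac12g\theta|X|+\tau_{1d}.
\]
On non-critical faults, the right-hand side is nonpositive because $|X|\ge\theta$. On critical faults, it is at most $\beta/16-\beta/2<0$. By \eqref{eq:green}, we conclude that $S+\tau\in\cS_K$.

Testing \eqref{eq:VI} with $S+\tau$ gives $\ip P{\tau-y}\le-\frac12\frac d{dt}\|y-\tau\|_A^2$. We integrate over $(t_0,t)$ and use the monotonicity of $s_K$ to obtain
\[
s_K(t)\ge\frac\beta8-\frac{\|\tau\|_A^2}{2|Q|(t-t_0)}\ge\frac\beta8-\frac{C\beta}{K^2(t-t_0)}\ge\frac\beta{16}
\]
on the event \eqref{eq:event}. Since $s_K(t)\ge0$ always, the lower bound in \eqref{eq:sharp} follows. The last two assertions are consequences of \eqref{eq:sharp}, because $\bar r_K\le C\Lambda_K^{-2/d}$ for $D\le3d/2$.
\end{proof}

\begin{rem}
The exponent $2/d$ has a geometric meaning. A stress that exceeds the threshold by $\theta^2$ activates the faults within an angle of order $\theta$ of an optimal orientation. These make up a fraction $\theta^{d-1}$ of all faults, and each of them relaxes a slab of aspect ratio $\theta$. The slabs fill the body when $\theta^d\Lambda_K\approx1$.
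\end{rem}

\end{document}
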